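\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\Capr}{\operatorname{Cap}_r}
\newcommand{\C}{\mathcal{C}}

\title{Neighborhood complexity of every minor-closed class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joret and Rambaud proved that every proper minor-closed class $\C$ has polynomial neighborhood complexity: the balls of radius $r$ cut out at most $r^{\bigO_\C(1)}|A|$ subsets of any vertex set $A$.

We determine the degree of this polynomial up to an absolute additive constant, for every such class. It is $\sigma+\bigO(1)$, where $\sigma$ is the largest $s$ such that $\C$ contains all subdivisions of $K_{s,t}$ for all $t$. For $H$-minor-free graphs with $H$ of minimum degree at least $3$, the degree is therefore the vertex cover number of $H$, up to that constant. We also show that in edge-weighted $K_{s,t}$-minor-free graphs, with $t\ge s\ge2$, the balls of all radii together cut out $\bigO_{s,t}(|A|^s)$ subsets of $A$. This is tight.
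\end{abstract}

\section{Introduction}

One way to measure the sparsity of a graph $G$ is to count the ways in which its balls meet a given set of vertices. Let $N^r[v]$ be the set of vertices within distance $r$ of $v$. The \emph{neighborhood complexity} of a class $\C$ is the least function $f$ such that
\[
|\{N^r[v]\cap A \mid v\in V(G)\}|\le f(r)|A|
\]
for all $G\in\C$ and all nonempty $A\subseteq V(G)$. The \emph{profile} of $v$ on $A$ lists the distances from $v$ to the vertices of $A$, with $\infty$ in place of any value above $r$. Counting profiles instead of intersections gives the \emph{profile complexity}, which is at least as large. Reidl, S\'anchez Villaamil, and Stavropoulos~\cite{RSS} showed that a subgraph-closed class has finite neighborhood complexity exactly when it has bounded expansion.

Joret and Rambaud~\cite{JR} obtained polynomial bounds on profile complexity: $\bigO(r^4)$ for planar graphs and $\bigO_h(r^{h^2-1})$ for $K_h$-minor-free graphs. Beaudou, Bok, Foucaud, Quiroz, and Raymond~\cite{BBFQR} improved the latter to $\bigO_h(r^{3h-3})$. These general bounds see a minor-closed class only through the smallest clique that it excludes. They leave open what really determines the degree of the polynomial.

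\subsection*{Our contributions}

We answer this question up to an absolute additive constant. For a proper minor-closed class $\C$, let $\sigma(\C)$ be the largest $s$ such that $\C$ contains every subdivision of $K_{s,t}$ for every $t$. If there is no such $s$, let $\sigma(\C)=0$.

\begin{theorem}\label{thm:main}
Let $\C$ be a proper minor-closed class and let $\sigma=\sigma(\C)$. The neighborhood and profile complexities of $\C$ are both in $\Omega_\C(r^{\sigma-1})$ and in $\bigO_\C(r^{\sigma+98})$.
\end{theorem}

(Subscripts indicate what the hidden factors depend on.) A graph $H$ is a minor of $K_{s,t}$ for large $t$ exactly when its vertex cover number $\tau(H)$ is at most $s$. If $H$ has minimum degree at least $3$, then subdividing edges creates no $H$ minor, so the class of $H$-minor-free graphs has $\sigma=\tau(H)-1$. Table~\ref{tab} lists some cases. We have not optimized the additive constant, and for small excluded minors the earlier bounds remain better.

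\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l c c|}
\hline
\bf Graph class & \bf Upper bound & \bf Lower bound\\
\hline
Proper minor-closed & $\bigO(r^{\sigma+98})$ & $\Omega(r^{\sigma})$\\
$H$-minor-free, $H$ of minimum degree $\ge3$ & $\bigO(r^{\tau(H)+96})$ & $\Omega(r^{\tau(H)-1})$\\
$K_{s,t}$-minor-free, $t\ge s\ge2$ & $\bigO(r^{s+96})$ & $\Omega(r^{s})$\\
\hline
\end{tabular}
\caption{Bounds on profile complexity. The hidden factors depend on the class.}
\label{tab}
\end{table}

Our second result has an exact exponent. It allows arbitrary radii and arbitrary positive edge lengths.

\begin{theorem}\label{thm:balls}
Let $t\ge s\ge2$. In an edge-weighted $K_{s,t}$-minor-free graph, the balls have $\bigO_{s,t}(|A|^s)$ distinct intersections with any nonempty vertex set $A$. This is tight up to the constant factor.
\end{theorem}

Balls in $K_h$-minor-free graphs have VC-dimension at most $h-1$~\cite{CEV,BT}. The Sauer--Shelah Lemma then gives the exponent $|V(H)|-1$ for $H$-minor-free graphs. Theorem~\ref{thm:balls} replaces this by $\max(\tau(H),2)$. It also shows that the optimal exponent is $3$ on every fixed surface and $4$ for linklessly embeddable graphs. The theorem cannot come from a bound on VC-dimension, which grows with $t$ already for $s=3$.

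The last ingredient of Theorem~\ref{thm:main} is a structural result on distances, Theorem~\ref{thm:guards}. It splits the vertices of a $K_h$-minor-free graph into $\bigO_h(r^{96}|A|)$ groups so that, within a group, the profile on $A$ is determined by the distances to $\bigO_h(1)$ vertices. The exponent does not depend on $h$.

\subsection*{Related works}

For planar graphs, Li and Parter~\cite{LP} bounded the number of distance patterns to a face, and Fredslund-Hansen, Mozes, and Weimann~\cite{FMW} recently gave the tight bound. Kluk, Pilipczuk, Pilipczuk, and Stamoulis~\cite{KPPS} bounded the number of patterns to a connected set on a surface, with an exponent independent of the genus. They point to vortices as the obstacle to extending their methods to all minor-closed classes. For weak coloring numbers, an exponent bounded in terms of $\tau(H)$ is due to van den Heuvel and Wood~\cite{HW}.

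We build on several earlier ideas. Extracting a minor from shortest paths to a few sites goes back to~\cite{CEV,BT}. Our guards extend the guarding sets of~\cite{JR}. Least common ancestors were used to build guarding sets in~\cite{BBFQR}, and cutting an embedded graph open was used to count profiles in~\cite{Sok,JR}.

\subsection*{Paper organization}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:junctions} contains our main counting lemma. In Section~\ref{sec:bipartite} we use it to prove the upper bound of Theorem~\ref{thm:balls} and to count profiles on sets of bounded size. Section~\ref{sec:guards} reduces arbitrary sets to that case and proves the upper bound of Theorem~\ref{thm:main}. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} states two open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected, and $r\ge1$ is an integer. We put $\Capr(d)=d$ if $d\le r$, and $\Capr(d)=\infty$ otherwise. A vertex set is \emph{connected} if it induces a connected subgraph. We use two facts about a vertex set $S$ in a $K_h$-minor-free graph: the vertices of the graph have $\bigO_h(|S|+1)$ distinct neighborhoods in $S$~\cite{RSS}, and $S$ contains $\bigO_h(|S|+1)$ cliques, by degeneracy.

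\subsection{Sites and frames}

Let $G$ be a connected graph with positive edge lengths, and fix a shortest-path tree rooted at each vertex. A \emph{site} is a pair $x=(a,\theta)\in V(G)\times\mathbb R$. It defines the function $f_x(v)=\dist(v,a)-\theta$. A \emph{frame} is a nonempty sequence $J$ of sites, and $f_J=\min_{x\in J}f_x$. The \emph{cell} of $x\in J$ consists of the vertices at which $x$ is the first site attaining this minimum.

A step towards $a$ in the tree of $a$ decreases $f_{(a,\theta)}$ at least as much as any other $f_y$. So each nonempty cell is spanned by a subtree of the tree of its site, with the same root. These subtrees form the \emph{forest of $J$}. For any site $x=(a,\theta)$, let
\[
R_x=\{v\mid f_x(v)<f_J(v)\},
\]
and let $Jx$ be the frame obtained by appending $x$. The same observation gives the following.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The function $f_x-f_J$ does not decrease from a vertex to its parent in the forest of $J$. In particular, $R_x$ is closed under taking children.
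\item\label{V2} The set $R_x$ is the cell of $x$ in $Jx$. So it is empty, or it is connected and contains $a$. Outside $R_x$ we have $f_{Jx}=f_J$, and the two forests agree.
\end{enumerate}

\subsection{Pieces of a tree decomposition}

By closing a set $M$ of nodes of a tree under least common ancestors, we get a set $M'\supseteq M$ with $|M'|\le2|M|$ such that each component left after deleting $M'$ has at most two neighbors in $M'$; see~\cite{BBFQR}. We call $M'$ the \emph{closure} of $M$.

Let $(T,(X_y))$ be a tree decomposition in which $T$ has maximum degree at most $3$. A \emph{piece} is a subtree $P$ with a set $\partial P$ of at most two of its nodes, which includes all nodes having a neighbor outside $P$. The other nodes of $P$ are \emph{inner}. Let $Q(P)=\bigcup_{y\in\partial P}X_y$, and let $\inn(P)$ be the set of vertices that occur only in bags of inner nodes. Every bag of $P$, and hence every neighbor of $\inn(P)$, lies in $\inn(P)\cup Q(P)$.

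\begin{lemma}\label{lem:pieces}
For every piece $P$ and every set $M$ of nodes, $P$ is covered by $\bigO(|M|+1)$ pieces contained in $P$ whose inner nodes are inner nodes of $P$ outside $M$.
\end{lemma}

\begin{proof}
Let $M'$ be the closure of $(M\cap V(P))\cup\partial P$ in $P$. Take each node of $M'$ as a piece without inner nodes. Also take each component of $P-M'$, with its neighbors added as boundary.
\end{proof}

\section{Junctions}\label{sec:junctions}

We will build a $K_{s,t}$ minor by adding the $s$ vertices of one side one at a time. The other side will consist of junctions, which are connected sets with a path to each vertex chosen so far. The lemma below says that if many junctions can be told apart, then many of them can be extended to a common new vertex. The parameter $\ell$ records how often the edges of the minor are to be subdivided. On a first reading one may take $\ell=0$.

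In this section distances count edges. Fix integers $s\ge1$ and $\ell\ge0$, and a $K_h$-minor-free graph $G$ with a rooted spanning forest that has at most $s$ roots.

A \emph{junction} $Y$ consists of a connected set, its \emph{core}, and one \emph{leg} for each root $a$. The leg is a path $y_0y_1\dots y_m$ such that $m>\ell$, $y_m=a$, $y_0$ is its only vertex in the core, and $y_{i+1}$ is the parent of $y_i$ whenever $\ell<i<m$. The legs are disjoint outside the core. We also write $Y$ for the union of the core and the legs. The \emph{head} of $Y$ consists of the core and the vertices $y_1,\dots,y_\ell$ of all legs. A \emph{packing} is a family of junctions in which no head meets another junction.

We are also given a finite family $(R_x)_{x\in X}$ of \emph{regions}. Each region is closed under taking children and is empty or connected. A \emph{zone} is the complement of a union of regions, so zones are closed under taking parents. Let $\mathcal Y$ be a packing, and suppose that each $Y\in\mathcal Y$ has zones $U_1(Y),U_2(Y),U_3(Y)$ such that:
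\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $Y\subseteq U_1(Y)$, and for $i=1,2$ every vertex within distance $3\ell$ of $U_i(Y)$ is in $U_{i+1}(Y)$;
\item\label{Z2} any two members of $\mathcal Y$ can be named $Y,Y'$ so that the core of $Y'$ is not contained in $U_3(Y)$.
\end{enumerate}

If $R_x$ is disjoint from $U_1(Y)$, an \emph{$x$-escape} of $Y$ is a path $P$ in $U_2(Y)\setminus R_x$ from the core of $Y$ to a neighbor of $R_x$. We form $Y+P$ by adding to the core the path $P$ and the initial segment of each leg up to its last vertex on $P$. Pairs $(Y,P)$ are \emph{compatible} if the $Y+P$ are junctions and form a packing. Let $\nu_x$ be the largest number of compatible pairs in which every $P$ is an $x$-escape.

\begin{lemma}\label{lem:junction}
If every core in $\mathcal Y$ is a union of at most $s^2$ paths, then
\[
|\mathcal Y|=\bigO_{h,s}\Big(1+|X|+\sum_{x\in X}\nu_x\Big).
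\]
\end{lemma}

\begin{proof}
Let $\nu=1+\sum_x\nu_x$, so that every compatible family has fewer than $\nu$ pairs. We may assume $|\mathcal Y|\ge2$. We will discard $\bigO(\nu+|X|)$ junctions and distinguish the others by their neighbors among $\bigO(\nu)$ disjoint connected sets.

By stopping a path just before it first leaves $U_1(Y)$, we see the following.
\begin{itemize}
\item[$(*)$] If a connected set $K$ contains the core of $Y$ and $K\cup N(K)\not\subseteq U_1(Y)$, then $K$ contains an escape of $Y$. By~\ref{Z2}, a connected set containing two cores contains an escape of one of the two junctions.
\end{itemize}

Let $F$ be the set of vertices lying in at least two junctions. It avoids all heads, contains all roots, and is closed under taking parents. The \emph{stub} of a leg consists of the $\ell$ vertices just before its first vertex in $F$. Let $F^+$ be the union of $F$ and all stubs. Let $F^-\subseteq F$ consist of the roots and the $\ell$-th ancestors of vertices of $F$. Starting from $u\in F^+$ and following a leg, we first reach $F^-$ after at most $2\ell$ steps, at the \emph{foot} of $u$. For $S\subseteq F^-$, let $S^+$ be the set of vertices whose foot is in $S$.

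The set $\widehat Y=Y\setminus F^+$ is connected, is a union of at most $s^2+s$ paths, and meets no other junction. The stubs of $Y$ meet no other junction either, which gives the following.
\begin{itemize}
\item[$(**)$] Pairs $(Y,P)$ are compatible if the sets $\widehat Y\cup P$ are pairwise disjoint and avoid $F^+$.
\end{itemize}

\medskip\noindent\textbf{Step 1: The forest $F^-$ has $\bigO(\nu)$ leaves.}
A leaf $u$ of $F^-$ that is not a root is the $\ell$-th ancestor of a leaf $u'$ of $F$. Two junctions $Y_u,Y'_u$ have legs entering $F$ at $u'$. Apply $(*)$ to the union of their cores and these two legs up to $u'$. We obtain an escape $P_u$, say of $Y_u$. The head of $Y_u+P_u$ lies in the union of $(Y_u\cup Y_u')\setminus F$ and the forest path from $u'$ to $u$.

If this head meets $Y_w+P_w$ for another such leaf $w$, then $u\in Y_w\cup Y'_w$. For a given $w$, this holds for at most $2s$ leaves $u$. A digraph of out-degree at most $d$ has an independent set containing a $1/(2d+1)$ fraction of its vertices. So there are at most $(4s+1)\nu$ such leaves.

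In $F^-$, delete the edges from each vertex with at least two children to its children. This splits $F^-$ into $\bigO(\nu)$ paths, called \emph{trunks}. The \emph{top} of a trunk is its vertex farthest from the root. Only the top can have a child on another trunk.

\medskip\noindent\textbf{Step 2: Separating the junctions.}
A \emph{link} is the union of two sets $\widehat Y,\widehat Y'$ and a path between them in $G-F^+$ that meets no third junction. Take a maximal family of disjoint links, and let $L$ be their union. By $(*)$ and $(**)$, there are fewer than $\nu$ of them. Discard their junctions. By maximality, the remaining sets $\widehat Y$ lie in distinct components $C_Y$ of $G-F^+-L$.

Take a maximal matching between the remaining junctions and the vertices of $L$, where $Y$ may be matched to any neighbor of $C_Y$. Let $Z$ be the set of matched vertices. Each link is a union of $\bigO(s^2)$ paths; select one that has the most vertices in $Z$. Pair up consecutive vertices of $Z$ along each selected path, leaving at most one unpaired. For each pair, take the subpath between its two vertices together with their two components $C_Y$. These connected sets are pairwise disjoint, so by $(*)$ and $(**)$ there are fewer than $\nu$ of them. Hence $|Z|=\bigO(\nu)$. Discard the matched junctions. Now $N(C_Y)\subseteq F^+\cup Z$ for each remaining $Y$.

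Next discard each $Y$ that has an escape in $C_Y$. There are fewer than $\nu$ of these, by $(**)$. Also discard the at most $|X|$ junctions for which $C_Y$ contains a nonempty region. By $(*)$, each remaining $Y$ satisfies
\begin{equation}\label{eq:U1}
C_Y\cup N(C_Y)\subseteq U_1(Y).
\end{equation}

\medskip\noindent\textbf{Step 3: Cutting the trunks.}
The \emph{base} of a trunk $S$ consists of its $\ell+1$ vertices nearest to the root, or all of $S$ if it is shorter. The rest is its \emph{shaft} $\bar S$. For each $x\in X$, take a maximal matching between the remaining junctions and the trunks. Here $Y$ may be matched to $S$ if $\bar S$ meets $R_x$ and $Y$ has an $x$-escape $P$ in $C_Y\cup\bar S^+$.

For such a pair, $Y+P$ is a junction because $P$ avoids the base. Its head lies in the union of $C_Y$, $S^+$, and the stubs of $Y$. So two matched pairs are compatible unless the junction $Y'$ of one meets the set $S^+$ of the other. In that case a leg of $Y'$ meets $S$. This leg avoids $R_x$, which contains the top of $S$, so its first vertex in $F^-$ lies on $S$. For a given $Y'$, this happens for at most $s$ trunks. As in Step~1, the matching has size at most $(2s+1)\nu_x$.

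For every $x$, discard the matched junctions, and cut the shaft of each matched trunk into its parts inside and outside $R_x$. A \emph{segment} is a single vertex of $Z$, or a set $S^+$ where $S$ is a base or one of the resulting parts of a shaft. There are $\bigO(\nu)$ segments. They are connected, and they partition $F^+\cup Z$.

\medskip\noindent\textbf{Step 4: For each remaining $Y$, the segments adjacent to $C_Y$ lie in $U_3(Y)$.}
For a vertex of $Z$ this follows from~\eqref{eq:U1}. Suppose that $q\in S^+$ is adjacent to $C_Y$, and let $p\in S$ be its foot. By~\eqref{eq:U1} and~\ref{Z1}, the path from $q$ to $p$ lies in $U_2(Y)$. If $S$ is a base, then all of $S^+$ is within distance $3\ell$ of $p$, and we are done.

Otherwise it suffices to show that $S\subseteq U_2(Y)$. The ancestors of $p$ are in $U_2(Y)$. Suppose that we leave $U_2(Y)$ when we walk along $S$ from $p$ away from the root. The first vertex outside lies in a region $R_x$ that is disjoint from $U_2(Y)$. Going from the core through $C_Y$, $q$, and $p$, we find an $x$-escape of $Y$ in $C_Y\cup S^+$. Since $Y$ was not matched for $x$, the trunk containing $S$ was. So its shaft was cut where it enters $R_x$, a contradiction.

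\medskip\noindent\textbf{Step 5: Counting.}
Let $Y,Y'$ be remaining junctions, named as in~\ref{Z2}. Some region disjoint from $U_3(Y)$ meets $C_{Y'}$. This region is connected and not contained in $C_{Y'}$, so it meets a segment adjacent to $C_{Y'}$. By Step~4, that segment is not adjacent to $C_Y$. Now contract every segment and every $C_Y$. In the resulting $K_h$-minor-free graph, the sets $C_Y$ have distinct neighborhoods among the $\bigO(\nu)$ segments. Thus $\bigO_{h,s}(\nu)$ junctions remain.
\end{proof}

\section{Graphs excluding a complete bipartite minor}\label{sec:bipartite}

We apply Lemma~\ref{lem:junction} to the forest of a frame $J$ and the regions $R_x$ of Section~\ref{sec:prelim}. A \emph{$J$-packing} is a packing for this forest in which each core has a designated vertex, its \emph{seed}, and is a union of at most $1+(|J|-1)(s+1)$ paths. We also require all cells of $J$ to be nonempty. For $|J|\le s$, the number of paths is at most $s^2$.

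Suppose that we have compatible pairs $(Y,P)$ with $x$-escapes. Give each $Y+P$ a new leg, which steps from the end of $P$ to a neighbor in $R_x$ and then follows the forest of $Jx$. All the sets $Y\cup P$ avoid $R_x$, so by~\ref{V2} the result is a $Jx$-packing. We call it the \emph{extension} of these pairs.

\subsection{Balls of all radii}

The upper bound of Theorem~\ref{thm:balls} is the case $X=A\times\{0\}$ of the next statement.

\begin{theorem}\label{thm:sites}
Let $s,t\ge2$, let $G$ be an edge-weighted $K_{s,t}$-minor-free graph, and let $X$ be a finite nonempty set of sites. There are $\bigO_{s,t}(|X|^s)$ sets of the form $\{x\in X\mid f_x(v)\le\rho\}$ with $v\in V(G)$ and $\rho\in\mathbb R$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. A small generic change of the numbers $\theta$ preserves all the sets to be counted. Along an edge $uv$ of length $d$, viewed as an interval, $f_x$ extends to the function $\lambda\mapsto\min(f_x(u)+\lambda,\,f_x(v)+d-\lambda)$. By genericity, ties between sites occur at finitely many points, none of them a vertex, and only one pair is tied at each such point. Subdivide the edges between consecutive tie points. Now the values $f_x(v)$ order $X$ linearly at each vertex $v$, and the orders at adjacent vertices differ by at most one swap of consecutive sites. Finally, attach a new leaf to each original vertex. The new graph still excludes a clique minor of order depending only on $s$ and $t$.

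For a frame $J$ of sites from $X$, let $B_J(v)=\{x\in X\mid v\in R_x\}$. This is the set of sites that precede all of $J$ at $v$. Call a $J$-packing \emph{good} if its seeds are new leaves with pairwise distinct sets $B_J$, and each junction $Y$ with seed $v$ lies in the zone
\[
U(Y)=\{u\mid B_J(u)\subseteq B_J(v)\}.
\]
Let $m_j$ be the largest size of a good $J$-packing with $|J|=j$.

Every set to be counted, other than $X$, equals $B_{(x)}(v)$ for some site $x$ and new leaf $v$. A new leaf together with its path to the root is a junction. So by~\ref{V1} there are at most $1+|X|m_1$ sets.

The extension of compatible pairs from a good packing is good. Indeed, $B_{Jx}=B_J$ outside $R_x$. A new leg starts with an edge $uy$, where $u\in U(Y)\setminus R_x$ and $y\in R_x$. Along this edge $x$ is swapped with the first site of $J$ in the order, so $B_{Jx}(y)=B_J(u)$. By~\ref{V1}, the set $B_{Jx}$ can only shrink along the rest of the leg. Lemma~\ref{lem:junction}, with $\ell=0$ and $U_1=U_2=U_3=U$, now gives
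\[
m_j=\bigO_{s,t}\big(|X|(m_{j+1}+1)\big)\qquad\text{for }1\le j<s.
\]

It remains to show that $m_s<t$. Suppose that we have $t$ junctions for $s$ roots. For each root, the legs ending there, minus their first vertices, form a connected subset of its cell. These $s$ sets and the $t$ cores are the branch sets of a $K_{s,t}$ minor. The roots are original vertices. Each core also contains an original vertex, because its seed is a leaf and it has two legs that are disjoint outside the core. Keeping only the original vertices of each branch set gives a $K_{s,t}$ minor in $G$, a contradiction.
\end{proof}

\subsection{Profiles on a set of bounded size}

Let $K^*_{s,t}$ be obtained from $K_{s,t}$ by subdividing each edge $t$ times.

\begin{theorem}\label{thm:bounded}
Let $s,t\ge2$ and let $G$ be an unweighted $K^*_{s,t}$-minor-free graph. There are $\bigO_{s,t,w}(r^s)$ profiles on any set $Z$ of at most $w$ vertices.
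\end{theorem}

\begin{proof}
By summing over the subsets of $Z$, it suffices to count the profiles of vertices within distance $r$ of all of $Z$. We may assume that $Z\ne\emptyset$ and that $G$ is connected. Fix $a\in Z$. The \emph{label} of such a vertex $v$ is the vector $(\dist(v,z)-\dist(v,a))_{z\in Z}$. Each label corresponds to at most $r+1$ profiles.

Put $c_j=(j-1)(12t+2)$ and $\Lambda=c_s+18t$. Greedily select vertices whose labels pairwise differ by more than $\Lambda$ in some coordinate. This retains a constant fraction of the labels, so it suffices to show that $\bigO(r^{s-1})$ vertices are selected. Attach to each selected vertex a pendant path with $t+1$ new vertices. Its far end inherits the label and will serve as a seed. Since $K^*_{s,t}$ is $2$-connected, the graph remains $K^*_{s,t}$-minor-free.

Let $X$ consist of the sites $(z,\theta)$ with $z\in Z$, $\theta\in\mathbb Z$, and $|\theta|\le r+\Lambda$. For a frame $J$ of such sites, put
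\[
g_J(u)=(\dist(u,z)-f_J(u))_{z\in Z}.
\]
Each coordinate changes by at most $2$ along an edge. The region $R_{(z,\theta)}$ is the set where coordinate $z$ is less than $\theta$.

Take $\ell=t$. Call a $J$-packing with $|J|=j$ \emph{good} if each junction $Y$ has one of the above seeds, say with label $\lambda$, such that $g_J=\lambda$ at the seed and $g_J\ge\lambda-c_j$ coordinatewise on $Y$. Let $m_j$ be the largest size of such a packing. By~\ref{V1}, the seeds with their paths to $a$ form a good packing for the frame consisting of the site $(a,0)$. So at most $m_1$ vertices were selected.

For a good packing with $j<s$, the zones
\[
U_i(Y)=\{u\mid g_J(u)\ge\lambda-c_j-6ti\},\qquad i=1,2,3,
\]
satisfy~\ref{Z1} and~\ref{Z2}. Consider compatible pairs $(Y,P)$ with $x$-escapes. The region $R_x$ avoids $U_1(Y)$, so it is at distance more than $3t$ from $Y$. Hence the last $t+1$ vertices of $P$ are not in $Y$. In forming the extension, we move the last $t$ vertices of $P$ from the core to the new leg. They become its vertices $y_1,\dots,y_t$, so the head is that of $Y+P$, and we get a $Jx$-packing with $\ell=t$.

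This packing is good. We have $g_{Jx}\ge g_J$, with equality outside $R_x$. On $P$ and on the first vertex of the new leg in $R_x$, we have $g_J\ge\lambda-c_j-12t-2=\lambda-c_{j+1}$. The rest of the leg is covered by~\ref{V1}. Lemma~\ref{lem:junction} therefore gives $m_j=\bigO(r(m_{j+1}+1))$.

Finally, $t$ junctions for $s$ roots would give a $K^*_{s,t}$ minor as in the previous proof, with the vertices $y_1,\dots,y_t$ of the legs as subdivision vertices. So $m_s<t$, and $m_1=\bigO(r^{s-1})$.
\end{proof}

\section{Proper minor-closed classes of graphs}\label{sec:guards}

In this section, edges have lengths in $\{1,\dots,r+1\}$. A \emph{source} is a function $\xi\colon K\to\{0,\dots,r\}$ on a clique $K$, its \emph{support}. We put $\dist(\xi,a)=\min_{u\in K}(\xi(u)+\dist(u,a))$. A \emph{shortest path from $\xi$ to $a$} is a shortest path from a vertex $u$ attaining this minimum. A vertex $v$ is regarded as the source $v\mapsto0$.

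A \emph{guard} for $A$ is a pair $(Z,\psi)$, where $Z$ is a vertex set and $\psi\colon A\to\{0,\dots,r,\infty\}$. Its \emph{size} is $|Z|$. It \emph{covers} $\xi$ if, for every $a\in A$,
\begin{enumerate}[label=(\roman*)]
\item $\psi(a)\ge\dist(\xi,a)$, and
\item if $\dist(\xi,a)\le r$, then $\psi(a)=\dist(\xi,a)$ or some shortest path from $\xi$ to $a$ meets $Z$.
\end{enumerate}
The profile on $A$ of a covered vertex $v$ is then determined by its profile on $Z$, because
\begin{equation}\label{eq:guard}
\Capr(\dist(v,a))=\Capr\min\Big(\psi(a),\ \min_{z\in Z}\big(\dist(v,z)+\dist(z,a)\big)\Big).
\end{equation}

\begin{theorem}\label{thm:guards}
For every nonempty vertex set $A$ in an unweighted $K_h$-minor-free graph, there are $\bigO_h(r^{96}|A|)$ guards for $A$, each of size $\bigO_h(1)$, that together cover all vertices.
\end{theorem}

We move guards from one graph to another as follows. Let $\varphi\colon V(G')\to V(G)$ be a map that does not increase distances of at most $r$. Let $\xi'$ and $\xi$ be sources in $G'$ and $G$ with $\dist(\xi,\varphi(u))\le\xi'(u)$ on the support of $\xi'$. Let $Z_0\subseteq V(G)$ and $A'\subseteq V(G')$. Suppose that for each $a\in A$ with $\dist(\xi,a)\le r$, either a shortest path from $\xi$ to $a$ meets $Z_0$, or
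\[
\dist(\xi,a)\ge\dist(\xi',b)+\dist(\varphi(b),a)\quad\text{for some }b\in A'.
\]
If a guard $(Z',\psi')$ for $A'$ covers $\xi'$, then by the triangle inequality $\xi$ is covered by
\[
\Big(Z_0\cup\varphi(Z'),\ \ a\mapsto\Capr\min_{b\in A'}\big(\psi'(b)+\dist(\varphi(b),a)\big)\Big).
\]
We say that this guard is obtained by \emph{transfer}.

\subsection{A disk with one vortex}

A \emph{$w$-disk} is a graph $D\cup W$ of the following form. The graph $D$ is a connected plane multigraph. Its outerface is bounded by a cycle $C$, its other faces have length at most $3$, and each of its vertices is within $r$ edges of $C$. The graph $W$ satisfies $V(W)\cap V(D)=V(C)$. It has \emph{bags} $B_p\ni p$ of size at most $w$, for $p\in V(C)$. Every edge of $W$ lies in a bag, and the bags containing a given vertex of $W$ form a nonempty interval of $C$.

Perturb the edge lengths very slightly so that shortest paths become unique, and call these paths \emph{canonical}. They are shortest paths for the original lengths, which we continue to use. Subpaths of canonical paths are canonical.

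\begin{lemma}\label{lem:hit}
In a $w$-disk, let $Z_0\subseteq V(C)$. Some set $Z_1$, of size bounded in terms of $w$ and $|Z_0|$, meets every canonical path that visits five components of $C-Z_0$.
\end{lemma}

\begin{proof}
We first show that if $V(C)$ is partitioned into intervals $I_1,I_2,I_3$, then at most $12w+3$ disjoint paths can each meet all three. At most $6w$ of the paths meet a bag at an end of an interval. On any other path, each vertex of $W$ has all its bags in one interval, and edges of $W$ preserve this interval. So the path contains a \emph{chord}: a path in $D$ with ends in two different intervals and no inner vertex on $C$.

Among the chords from $I_1$ to $I_2$ on these paths, take the one whose end $p\in I_1$ is nearest to $I_3$ along $I_1$. Let $p'$ be its other end. This chord and $B_p\cup B_{p'}$ together separate $I_3$ from the ends in $I_1$ of the other such chords. So every other path with such a chord meets $B_p\cup B_{p'}$. This gives at most $2w+1$ paths for each pair of intervals, as claimed.

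On each path in the statement, fix five vertices in distinct components of $C-Z_0$. The third one along the path is its \emph{midpoint}. The subpaths from the first to the third and from the third to the fifth are its \emph{halves}. Greedily choose such paths, each avoiding the midpoints of the earlier ones, for as long as possible. The set $Z_1$ of chosen midpoints meets all paths in the statement.

Suppose that two chosen paths have intersecting first halves and also intersecting second halves. By uniqueness they coincide between the two intersections. So each contains the midpoint of the other, a contradiction. Hence any two chosen paths have disjoint first halves or disjoint second halves. Each half visits three components of $C-Z_0$, so at most $\binom{|Z_0|}{3}(12w+3)$ halves are pairwise disjoint. Ramsey's theorem now bounds $|Z_1|$.
\end{proof}

We use the following standard tree decomposition of a $w$-disk; see~\cite{Epp00}. Take a spanning forest of $D$ rooted at $V(C)$, of height at most $r$. The inner faces, joined across the edges outside this forest, form a tree $T$ of maximum degree at most $3$. For a face $y$, let $Y_y$ be the union of the forest paths from the vertices of $y$ to $C$. Then $(T,(Y_y))$ is a tree decomposition of $D$. Each $Y_y$ is connected in $D$, has $\bigO(r)$ vertices, and has at most three vertices on $C$. Since the bags of each vertex of $W$ form an interval of $C$, the sets
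\[
X_y=Y_y\cup\bigcup_{p\in Y_y\cap V(C)}B_p
\]
form a tree decomposition of $D\cup W$. Pieces are taken in this decomposition.

\begin{lemma}\label{lem:disk}
For every piece $P_0$ of a $w$-disk, there are $\bigO(r^{94})$ guards for $Q(P_0)$, each of size $\bigO_w(1)$, that cover all sources with nonempty support in $\inn(P_0)$.
\end{lemma}

\begin{proof}
Let $P$ be a piece. Call an edge $pp'$ of $C$ a \emph{break} of $P$ if, for some $y\in\partial P$, the function $\dist_D(p,\cdot)-\dist_D(p',\cdot)$ is not constant on $Y_y$. There are $\bigO(r^2)$ breaks. To see this, let $qq'$ be one of the $\bigO(r)$ edges of a spanning tree of $D[Y_y]$. The function $\dist_D(\cdot,q)-\dist_D(\cdot,q')$ takes $\bigO(r)$ values. Each threshold on it splits $D$ into the two cells of a frame. These cells are connected, so by planarity at most two edges of $C$ join them.

For each end of a break, mark a node $y$ such that $Y_y$ contains it. Lemma~\ref{lem:pieces} covers $P$ by $\bigO(r^2)$ pieces with no marked inner node. We call them the \emph{children} of $P$.

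Let $\xi$ be a source as in the statement, with support $K$, and fix a node whose bag contains $K$. Choose pieces $P_1,\dots,P_5$ containing this node, with $P_{i+1}$ a child of $P_i$. There are $\bigO(r^{10})$ possible sequences. Put $Q_i=Q(P_i)$. Apply Lemma~\ref{lem:hit} to $Z_0=V(C)\cap\bigcup_{i=0}^5Q_i$, and let
\[
Z=Z_1\cup\Big(V(W)\cap\bigcup_{i=0}^5Q_i\Big).
\]
This set has size $\bigO_w(1)$ and depends only on the sequence.

To define $\psi$, we record functions of two kinds.
\begin{enumerate}[label=(\alph*)]
\item For each $u\in K\setminus V(W)$, record $q\mapsto\Capr(\xi(u)+\dist_D(u,q))$ on $Q_4\cap V(D)$. There are at most four such $u$, since they form a clique of $D$. Apply Theorem~\ref{thm:sites} to $D$, with $s=t=3$ and the $\bigO(r^2)$ sites $(q,-i)$ for $0\le i\le r$. It shows that each function has $\bigO(r^6)$ possibilities.

\item Let $0\le i\le4$ and $y\in\partial P_i$. Let $I$ be a component of $C-\bigcup_{y'\in\partial P_{i+1}}Y_{y'}$ that meets $\inn(P_{i+1})$. Record
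\[
q\mapsto\Capr\min_{p\in I}\big(\dist(\xi,p)+\dist_D(p,q)\big)\quad\text{on }Y_y.
\]
There are at most $5\cdot2\cdot6=60$ such functions. The nodes $y'$ for which $Y_{y'}$ meets $I$ form a subtree that contains an inner node of $P_{i+1}$ and avoids $\partial P_{i+1}$. So they are all inner, and $I$ contains no break of $P_i$. Hence the functions $\dist_D(p,\cdot)$ on $Y_y$, for $p\in I$, differ by constants. The recorded function is thus determined by its minimum, and has at most $r+2$ possibilities.
\end{enumerate}
Let $\psi(a)=\Capr\min(g(q)+\dist(q,a))$, where $g$ ranges over the recorded functions and $q$ over the domain of $g$. Clearly $\psi(a)\ge\dist(\xi,a)$. The number of guards obtained is $\bigO(r^{10+24+60})$.

Let $a\in Q_0$ with $\dist(\xi,a)\le r$, and consider a canonical shortest path from $\xi$ to $a$. Suppose that it avoids $Z$. We must show that $\psi(a)=\dist(\xi,a)$. Let $q_i$ be the first vertex of the path outside $\inn(P_i)$. Then $q_i\in Q_i\setminus V(W)$, so $q_i\in Y_y\setminus V(C)$ for some $y\in\partial P_i$.

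If no vertex of $C$ precedes $q_4$, then the path up to $q_4$ lies in $D-V(C)$, and a function of kind~(a) gives the equality. Otherwise, for $0\le i\le4$, let $p_i$ be the last vertex of $C$ before $q_i$. The subpath from $p_i$ to $q_i$ lies in $D$. So if $p_i\in\inn(P_{i+1})$ for some $i$, then a function of kind~(b) gives the equality.

In the remaining case, $p_i\in\inn(P_i)\setminus\inn(P_{i+1})$ for all $0\le i\le4$. A component of $C-Z_0$ avoids every $Q_i$, so it lies entirely inside or entirely outside each $\inn(P_i)$. Thus $p_0,\dots,p_4$ lie in five distinct components. The path then meets $Z_1$, a contradiction.
\end{proof}

\subsection{Almost-embeddable graphs}

A graph is \emph{$k$-almost-embeddable} if deleting at most $k$ vertices, the \emph{apices}, leaves a graph $G_0\cup G_1\cup\dots\cup G_m$ with $m\le k$, as follows. The graph $G_0$ is embedded in a surface of Euler genus at most $k$ with $m$ holes. The \emph{vortices} $G_1,\dots,G_m$ are pairwise disjoint, and $G_i$ meets $G_0$ exactly in the vertices on the boundary of hole $i$. Moreover, $G_i$ has a path decomposition with bags $B_p\ni p$ of size at most $k$, indexed by these vertices in their order around the hole. Such graphs exclude a clique minor of order depending only on $k$~\cite{JW}.

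\begin{lemma}\label{lem:almost}
For every vertex set $A$ in a $k$-almost-embeddable graph, there are $\bigO_k(r^{96}(|A|+1))$ guards for $A$, each of size $\bigO_k(1)$, that cover all sources.
\end{lemma}

\begin{proof}
We add the apices to every guard and delete them from the graph, from $A$, and from all supports. We may now assume $A\ne\emptyset$. Delete the vertices of $G_0$ that are on no hole and at distance more than $r$ from $A$. At each vertex $a\in A$ in the interior of the surface, open a small hole through $a$, with the single bag $\{a\}$. There are now $\bigO_k(|A|)$ holes, and each vertex of $G_0$ is within $r$ edges of a hole in $G_0$. Add edges of length $r+1$, allowing loops and parallel edges, so that every hole is bounded by a cycle and every face is a disk of length at most $3$. None of this affects paths of length at most $r$ that end in $A$.

We cut the surface open by the tree--cotree method~\cite{Epp03}. Take a spanning forest of $G_0$ of height at most $r$, rooted at the vertices on holes. Then take a spanning tree of the dual that crosses no edge of the forest or of a hole. By Euler's formula, $\bigO_k(|A|)$ edges are left that are not in the forest, not on a hole, and not crossed. Cut along these edges and along the forest paths from their ends to the roots. This cuts $\bigO_k(r|A|)$ edges and yields a multigraph $D$ in a disk, bounded by a cycle $C$.

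Let $S_0$ consist of the ends of the cut edges and the first vertex of each hole. Let $S$ be the union of $A$, $S_0$, and the bags indexed by vertices of $S_0$. Each maximal path $I$ along a hole that avoids $S_0$ is a subpath of $C$. Glue along $I$ a new copy of the part of its vortex induced by $\bigcup_{p\in I}B_p$. Give every other vertex $p$ of $C$ the bag $\{p\}$. The result is a $k$-disk $G'$. Let $\varphi$ send each copy of a vertex to its original.

A vertex outside $S$ has exactly one copy, and every edge incident to it has a copy. The vertices of $S$ have $\bigO_k(r|A|)$ copies in total. Indeed, a vertex of $S$ in the part glued along $I$ either lies in one of the two bags next to $I$, or is a vertex of $A$ whose bags are all indexed by $I$. For each of these copies, mark a node whose bag contains it. Lemma~\ref{lem:pieces} covers the decomposition tree of $G'$ by $\bigO_k(r|A|)$ pieces $P$ such that $\varphi(\inn(P))$ avoids $S$. Let $S'$ be the union of the sets $\varphi(Q(P))$. Then $S\subseteq S'$ and $|S'|=\bigO_k(r^2|A|)$.

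Let $\xi$ be a source with support $K$. If $K\subseteq S'$, then $(K,\infty)$ covers $\xi$, and there are $\bigO_k(r^2|A|)$ such cliques. Otherwise some vertex of $K$ has its copy in $\inn(P)$ for one of the pieces $P$. Then $K\subseteq\varphi(\inn(P)\cup Q(P))$. Given $P$, there are $\bigO_k(r)$ choices for the clique $Z_0=K\cap\varphi(Q(P))$. The restriction of $\xi$ to $K\setminus Z_0$ lifts to a source $\xi'$ with support in $\inn(P)$. Every path from $K\setminus Z_0$ to $A$ has an initial segment that lifts to a path ending in $Q(P)$. So a guard for $Q(P)$ that covers $\xi'$ transfers to a guard for $A$ that covers $\xi$. By Lemma~\ref{lem:disk}, this gives $\bigO_k(r|A|\cdot r\cdot r^{94})$ guards.
\end{proof}

\subsection{Proof of the upper bounds}

An \emph{adhesion set} of a tree decomposition is the intersection of two adjacent bags. The \emph{torso} of a bag is the subgraph it induces, with each of its adhesion sets made into a clique.

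\begin{theorem}[Robertson and Seymour~\cite{RS}]\label{thm:RS}
For every $h$ there is a $k$ such that every $K_h$-minor-free graph has a tree decomposition whose torsos are $k$-almost-embeddable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:guards}]
Take such a decomposition $(T,(X_y))$ of the graph $G$. Its adhesion sets are cliques in torsos, so they have size $\bigO_h(1)$. Assign each vertex of $A$ to a node whose bag contains it, and let $M$ be the closure of the set of these nodes. Fewer than $|M|\le2|A|$ components of $T-M$ have two neighbors in $M$. The vertices in the bags of such a component are covered by $(Z,\infty)$, where $Z$ is the union of the two adhesion sets joining it to $M$.

For $y\in M$, let $A_y$ consist of the vertices assigned to $y$ and the adhesion sets of the edges at $y$ that lead towards other nodes of $M$. Then $\sum_{y\in M}(|A_y|+1)=\bigO_h(|A|)$. Give each edge $uu'$ of the torso of $X_y$ the length $\min(\dist_G(u,u'),r+1)$. Distances up to $r$ between vertices of $X_y$ are then the same in the torso as in $G$.

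Every vertex $v$ not yet covered lies in a bag $X_y$ with $y\in M$, or in a bag of a component of $T-M$ whose only neighbor is some $y\in M$. Let $K=\{v\}$ in the first case. In the second, let $K$ be the adhesion set joining that component to $y$. Every path from $v$ to $A$ meets $K$ and, from there on, meets $A_y$. The distances from $v$ to the vertices of $K$, omitting those above $r$, form a source in the torso. A guard for $A_y$ that covers this source transfers to a guard for $A$ that covers $v$. Summing the bound of Lemma~\ref{lem:almost} over $y\in M$ completes the proof.
\end{proof}

By~\eqref{eq:guard}, Theorems~\ref{thm:bounded} and~\ref{thm:guards} give the following.

\begin{corollary}\label{cor:upper}
For $s,t\ge2$, the profile complexity of $K^*_{s,t}$-minor-free graphs is in $\bigO_{s,t}(r^{s+96})$.
\end{corollary}

A proper minor-closed class $\C$ excludes $K^*_{s,t}$ for $s=\max(\sigma(\C)+1,2)$ and some $t$. This proves the upper bounds of Theorem~\ref{thm:main} and Table~\ref{tab}.

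\section{Lower bounds}\label{section:lower}\label{sec:lower}

The lower bounds come from simple variants of constructions of Joret and Rambaud~\cite{JR}. Let $r\ge4$ and $m=\lfloor r/4\rfloor$. Call a path \emph{long} if its length is in $\{2m+1,\dots,3m\}$.

\subsection{Subdivided complete bipartite graphs}

Suppose that $\sigma=\sigma(\C)\ge1$. Take a set $A$ of $\sigma$ vertices. For each of the $m^\sigma$ choices of lengths, join a new vertex to the vertices of $A$ by long paths of these lengths. Any other route from this vertex to $A$ uses at least three long paths. So these $m^\sigma$ vertices have distinct profiles on $A$, and the profile complexity of $\C$ is in $\Omega_\C(r^\sigma)$.

Now attach a pendant path of length $r$ to each vertex of $A$, and let $A'$ be the union of these paths. The graph is a subgraph of a subdivision of some $K_{\sigma,t}$, so it is in $\C$. The set $N^r[v]\cap A'$ determines the profile on $A$ of each of our $m^\sigma$ vertices $v$. Since $|A'|=\sigma(r+1)$, the neighborhood complexity of $\C$ is in $\Omega_\C(r^{\sigma-1})$. This completes the proof of Theorem~\ref{thm:main}.

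\subsection{\texorpdfstring{$K_{s,t}$}{Kst}-minor-free graphs}

Take a path $p_0\dots p_m$ and $s-2$ further vertices. Let $A$ consist of these further vertices together with $p_0$ and $p_m$. For each $i$ and each choice of $s-1$ lengths, join a new vertex by long paths to $p_i$ and to the $s-2$ further vertices. As above, its profile on $A$ determines $i$ and all the lengths. So there are at least $m^s$ profiles. Attaching pendant paths gives $\Omega_s(|A'|^s)$ intersections of balls with $A'$.

Deleting the $s-2$ further vertices leaves a forest. So the graph has treewidth at most $s-1$ and has no $K_{s,s}$ minor. This completes the proofs of Theorem~\ref{thm:balls} and of the bounds in Table~\ref{tab}.

For $s=3$ the graph is planar. For $s=4$ it becomes planar after deleting one vertex, so it is linklessly embeddable. Graphs of Euler genus $g$ exclude $K_{3,2g+3}$, and linklessly embeddable graphs exclude $K_{4,4}$. This gives the optimal exponents $3$ and $4$ mentioned in the introduction.

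\section{Conclusion}\label{sec:conclusion}

Almost all of the additive constant in Theorem~\ref{thm:main} comes from Theorem~\ref{thm:guards}, since we count the profiles for each guard separately. We do not know whether this loss can be avoided.

\begin{problem}
For $s,t\ge2$, do $K^*_{s,t}$-minor-free graphs have profile complexity $\bigO_{s,t}(r^s)$ and neighborhood complexity $\bigO_{s,t}(r^{s-1})$?
\end{problem}

Suppose that a minor-closed class contains every $K_{s-1,t}$ but not every $K_{s,t}$, where $s\ge2$. For its edge-weighted members, the largest number of intersections of balls with an $n$-vertex set is in $\bigO(n^s)$ by Theorem~\ref{thm:balls}. It is in $\Omega(n^{s-1})$ by the first construction above, with weighted edges in place of paths.

\begin{problem}
Is this number in $\Theta(n^{s-1})$ or in $\Theta(n^s)$ for every such class?
\end{problem}

\end{document}
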